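\documentclass[oneside,english]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{problem}[lem]{Problem}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GSOL}{GSol}
\DeclareMathOperator{\FGSOL}{FGSol}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\cut}{cut}
\newcommand{\Fol}{\textup{F\o l}}
\newcommand{\dH}{d^{\mathrm H}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}

\begin{document}

\title{Short proofs for the testability of relations between permutations}
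\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker, Lubotzky and Mosheiff proved that a finite system of relations between permutations can be tested with a constant number of queries if the group it presents is amenable. Their proof rests on the theorems of Ornstein--Weiss and Newman--Sohler. We give a direct proof that uses a single F\o lner set and Markov's inequality. It bounds the number of queries in terms of the F\o lner function, as they conjectured, and it shows that one algorithm serves for all values of the proximity parameter.

We also give short proofs of their two other main results: non-testability under property $(\tau)$, and the universality of their local statistics tester. All proofs are finitary and self-contained.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about deciding, from a few entries, whether given permutations satisfy a fixed system of relations $E$. For instance, when $E=\{\mathsf{XY=YX}\}$ we have query access to two permutations of $[n]=\{1,\dotsc,n\}$, and we must tell a commuting pair from a pair that is $\eps$-far from all commuting pairs. The system is \emph{testable} if, for each $\eps>0$, a number of queries independent of $n$ suffices.

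Becker, Lubotzky and Mosheiff \cite{BLM} introduced this notion and related it to expansion in the family $\GSOL_E$ of graphs, finite or infinite, that satisfy $E$. We recall the formal setting in Section \ref{subsec:framework}.

\begin{defn}[Expansion]
For a set $X$ of vertices of a graph $G$, let $\partial X$ be the set of edges with exactly one endpoint in $X$. Let $\iota(G)$ be the infimum of $|\partial X|/|X|$ over finite nonempty sets $X$. For finite $G$, let $h(G)$ be the infimum of the same ratio over nonempty sets containing at most half of the vertices.
\end{defn}

\begin{thm}[Main positive theorem of \cite{BLM}]\label{thm:positive}
Suppose that all graphs $G\in\GSOL_E$ have $\iota(G)=0$. Then $E$ is testable.
\end{thm}

\begin{thm}[Main negative theorem of \cite{BLM}]\label{thm:negative}
Suppose that the family $\FGSOL_E$ of finite connected graphs in $\GSOL_E$, taken up to isomorphism, is infinite, and that $h$ is bounded below on it by a positive constant. Then $E$ is not testable.
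\end{thm}

Our main contribution is an elementary proof of Theorem \ref{thm:positive}, which also gives a stronger statement (Theorem \ref{thm:group}). We shorten the proof of Theorem \ref{thm:negative} as well.

\subsection{The framework}\label{subsec:framework}
Throughout, $S$ is an alphabet of $d\ge1$ letters, $S^\pm$ consists of these letters and their inverses, $F_S$ is the free group on $S$, and $B_r\subset F_S$ is the set of words of length at most $r$. A \emph{system of relations} $E$ is a finite set of equations $u=v$ with $u,v\in F_S$. Its \emph{relators} $v^{-1}u$ form the set $R_E$.

An \emph{$S$-graph} $G$ is a vertex set together with a permutation $s_G$ of it for each $s\in S$. We draw an edge labelled $s$ from each $x$ to $s_Gx$. Directions are ignored when we speak of distance, connectivity or expansion. The group $F_S$ acts on the vertices from the left, and we write $wx$ or $w_Gx$ for this action. We call $G$ a \emph{solution} if every relator fixes every vertex, and $\GSOL_E$ is the class of solutions.

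A $d$-tuple of permutations of $[n]$ is the same as an $S$-graph on $[n]$. Let $\calG_S(n)$ be the set of these graphs, and $\GSOL_E(n)$ the set of solutions among them. For $G,H\in\calG_S(n)$ put
\[
\dH(G,H)=\frac1n\,\bigl|\{(x,s)\in[n]\times S\mid s_Gx\ne s_Hx\}\bigr| .
\]
The set $\GSOL_E^{\ge\eps}(n)$ consists of the graphs in $\calG_S(n)$ at distance at least $\eps$ from all of $\GSOL_E(n)$. A \emph{relabelling} of $G$ is a graph obtained by permuting the names of its vertices. Both $\GSOL_E(n)$ and $\GSOL_E^{\ge\eps}(n)$ are closed under relabelling.

\begin{defn}[Testability]
An \emph{$(\eps,q)$-tester} for $E$ is a randomized algorithm that is given $n$ and may ask for at most $q$ values $s_Gx$ ($s\in S^\pm$, $x\in[n]$) of a graph $G\in\calG_S(n)$, subject to two requirements.
\begin{itemize}
\item \textbf{Completeness:} each $G\in\GSOL_E(n)$ is accepted with probability at least $0.99$.
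\item \textbf{Soundness:} each $G\in\GSOL_E^{\ge\eps}(n)$ is rejected with probability at least $0.99$.
\end{itemize}
The system $E$ is \emph{testable} if for every $\eps>0$ it has an $(\eps,q)$-tester for some $q$.
\end{defn}

As in \cite{BLM}, only queries are counted, and the running time is unrestricted.

\subsection{Local statistics and the universal tester}
Let $\stab_G(x)=\{w\in F_S\mid wx=x\}$. For a finite set $P\subset F_S$, let $N_{G,P}$ be the distribution of $\stab_G(x)\cap P$ at a uniformly random vertex $x$. We compare distributions by
\[
\dTV(p,p')=\frac12\sum_\tau|p(\tau)-p'(\tau)|=1-\sum_\tau\min\bigl(p(\tau),p'(\tau)\bigr).
\]
The algorithm \textsf{Local Statistics Matcher} of \cite{BLM} has parameters $k,P,\delta$. It computes the empirical distribution of $\stab_G(x)\cap P$ on $k$ independent uniform vertices, and it accepts when this is within distance $\delta$ of $N_{H,P}$ for some $H\in\GSOL_E(n)$.

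\begin{thm}[Universality, {\cite[Theorem 3]{BLM}}]\label{thm:universal}
For a system of relations $E$, the following are equivalent.
\begin{enumerate}
\item $E$ is testable.
\item For each $\eps>0$, some choice of parameters makes \textsf{Local Statistics Matcher} a tester for $E$ with proximity $\eps$.
\item For each $\eps>0$ there are a finite $P\subset F_S$ and $\delta>0$ such that $\dTV(N_{G,P},N_{H,P})\ge\delta$ for all $n$, all $G\in\GSOL_E^{\ge\eps}(n)$ and all $H\in\GSOL_E(n)$.
\end{enumerate}
\end{thm}

In \cite{BLM} both main theorems are deduced through Theorem \ref{thm:universal}. Our proofs of them do not use it, and it follows in a few lines from two of our lemmas.

\subsection{Overview}
Section \ref{sec:survey} describes the earlier proofs and the ideas that we borrow. Section \ref{sec:groups} extracts a F\o lner set from the hypothesis of Theorem \ref{thm:positive}. Sections \ref{sec:positive}, \ref{sec:negative} and \ref{sec:universal} prove Theorems \ref{thm:positive}, \ref{thm:negative} and \ref{thm:universal}, respectively. No result of the cited papers is used in any proof.

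\section{Previous work and a direction for further research}\label{sec:survey}

\subsection{Earlier proofs of the positive theorem}
A family of finite graphs is \emph{hyperfinite} if its members can be cut into pieces of bounded size by deleting an arbitrarily small fraction of the edges. The proof of Theorem \ref{thm:positive} in \cite{BLM} builds on work of Becker, Lubotzky and Thom \cite{BLT}, and it has four stages.
\begin{enumerate}
\item Measure-preserving actions of amenable groups are hyperfinite, by Ornstein and Weiss \cite{OW} (see also \cite{CFW}).
\item A compactness argument and a theorem of Schramm \cite{Schramm} transfer this to the finite solutions of $E$.
\item By Newman and Sohler \cite{NS}, a hyperfinite graph is nearly determined by its local statistics. This depends on the \emph{partition oracle} of Hassidim, Kelner, Nguyen and Onak \cite{HKNO}, which finds a good partition of a general hyperfinite graph by local computation.
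\item Theorem \ref{thm:universal} turns this into a tester.
\end{enumerate}
The sequel \cite{BLM2} relies on the same results. Elek \cite{Elek} reproved the theorems of Schramm and Newman--Sohler using measurable graphs, and short proofs of the first stage are given in \cite{Elek,Marks}. The first two stages can also be replaced by a lemma of Elek and Tim\'ar \cite[Lemma 2.2]{ET}. All the proofs of Theorem \ref{thm:positive} that we know of still pass through the third stage.

\subsection{The ingredients of the present proof}
We take two ideas from earlier work.

The first is the random partition of Section \ref{subsec:cells}, in which each vertex picks the least element of a nearly invariant set. This is Broder's min-wise hashing \cite{Broder}. The partition, including the treatment of multiplicities, is the one that Elek and Tim\'ar use in the lemma just cited, and our Lemma \ref{lem:cut} is their estimate. The nearly invariant sets come from pushing a F\o lner set forward along an action, as in \cite[Lemma 5.1]{Kaiser}. A related choice of leaders appears in \cite{HRT}.

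The second is to describe a partitioned graph by the frequencies of its pieces, and to compare two graphs by matching isomorphic pieces. This comes from \cite{NS}; see also \cite{Onak,BKS}.

What we add is the observation that, for $S$-graphs, these two ideas already make a tester. The partition is given by evaluating a fixed list of words. It is therefore defined, has small pieces, and can be computed with few queries on \emph{every} input, whether or not the input satisfies $E$. The relations are needed only to show that few edges of a true solution are cut. So there is no general partition oracle to construct, no passage to a limit, and no need to compare local statistics.

\subsection{The negative theorem and universality}
For Theorem \ref{thm:negative} we keep the construction of \cite{BL,BLM}, which deletes one vertex from an expanding solution, and Lemma \ref{lem:delete} follows the argument of \cite[Lemma 4.1]{BLM}. Two other steps become simpler. The pigeonhole principle replaces the use of compactness and of \cite[Lemma 7.6]{BLT}. One coupling (Lemma \ref{lem:coupling}) replaces the minimax and counting arguments of \cite[Section 7]{BLM}. That coupling is a version of the standard reduction to canonical testers for bounded-degree graphs \cite{CSS,GR}.

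\subsection{Query efficiency}
The bound in Theorem \ref{thm:group} is large because the pieces can have many shapes. This suggests the following question.

\begin{problem}
For which amenable groups is there a tester whose query complexity is polynomial in $1/\eps$ and $\Fol(c\eps)$, for some $c>0$? Here $\Fol$ is the F\o lner function, defined below.
\end{problem}

\section{The connection to group theory}\label{sec:groups}

Let $\Gamma=\langle S\mid E\rangle$. Its Cayley graph, with $s$ acting by left multiplication, is a solution. Under the hypothesis of Theorem \ref{thm:positive} this graph has $\iota=0$, which is F\o lner's criterion for $\Gamma$ to be \emph{amenable}. In that case, for $\eta>0$, let $\Fol(\eta)$ be the least size of a finite nonempty set $X\subset\Gamma$ with $|\partial X|\le\eta|X|$. Thus Theorem \ref{thm:positive} is contained in the following statement.

\begin{thm}[Positive theorem in group terms]\label{thm:group}
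Suppose that $\Gamma$ is amenable.
\begin{enumerate}
\item For $0<\eps\le1$ and $m=\Fol(\eps/1600)$, the system $E$ has an $(\eps,q)$-tester with
\[
q\le \eps^{-2}(m+1)^{O(dm)},
\]
where the implied constant is absolute.
\item $E$ is uniformly testable: one algorithm, given a rational $\eps>0$ as part of its input, tests $E$ with a number of queries independent of $n$.
\end{enumerate}
\end{thm}

Part (1) confirms the conjecture in \cite[Section 3.3]{BLM}, with no dependence on the lengths of the relators. Part (2) answers the question in \cite[Sections 2.2.5 and 3.4]{BLM}, with no computability assumption on $\Fol$.

It is convenient to write F\o lner sets as lists of words, with repetitions allowed.

\begin{defn}
A list $\Phi=(f_1,\dotsc,f_m)$ of words, $m\ge1$, is \emph{$\eta$-F\o lner} if there are permutations $\alpha_s\in\Sym(m)$, $s\in S$, such that
\begin{equation}\label{eq:folner}
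f_js=f_{\alpha_s(j)}\quad\text{in }\Gamma
\end{equation}
for all but at most $\eta m$ of the pairs $(j,s)\in[m]\times S$.
\end{defn}

\begin{lem}\label{lem:folner}
If $\Gamma$ is amenable and $\eta>0$, there is an $\eta$-F\o lner list of $m=\Fol(\eta)$ words, each of length less than $m$.
\end{lem}

\begin{proof}
Take $X=\{g_1,\dotsc,g_m\}$ with $|\partial X|\le\eta m$. It is connected, since otherwise one of its components would be a smaller set satisfying the same inequality. After a right translation, $1\in X$. So each $g_j^{-1}$ is represented by a word $f_j$ of length less than $m$. Set $\alpha_s(j)=i$ whenever $s^{-1}g_j=g_i$, and extend this partial injection to a permutation. If \eqref{eq:folner} fails for $(j,s)$, then the $s$-edge entering $g_j$ lies in $\partial X$.
\end{proof}

\section{Proof of Theorem \ref{thm:positive}}\label{sec:positive}

We first cut an arbitrary $S$-graph into small cells. The tester then samples cells of its input, and looks for a solution with few cut edges and about the same proportions of cells.

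\subsection{Cells}\label{subsec:cells}
Fix an $\eta$-F\o lner list $\Phi=(f_1,\dotsc,f_m)$, and let $\ell\ge1$ bound the lengths of its words. Take any $G\in\calG_S(n)$ and any linear order $\prec$ on $[n]\times[m]$. For a vertex $x$, let
\[
T(x)=\bigl\{(y,i)\in[n]\times[m]\bigm| y\text{ occurs at least $i$ times among }f_1x,\dotsc,f_mx\bigr\}.
\]
This set has exactly $m$ elements. Its $\prec$-least element is the \emph{leader} of $x$. The \emph{cell} of $x$ is the set of vertices with the same leader as $x$. The \emph{shape} of a cell is the isomorphism class of the directed labelled subgraph that it induces, which need not be connected.

Let $p_{G,\prec}$ be the distribution of the shape of the cell of a uniformly random vertex. Let $\cut(G,\prec)$ be the number of edges between different cells, divided by $n$.

\begin{lem}[Cells are small and easy to find]\label{lem:cells}
For all $G$ and $\prec$, each cell has at most $m$ vertices, and its shape is one of at most $K=m(m+1)^{dm}$ possibilities. Given $\prec$ and $x$, the shape of the cell of $x$ can be found with at most $(d+3)m^2\ell$ queries.
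\end{lem}

\begin{proof}
A vertex with leader $(y,i)$ is one of $f_1^{-1}y,\dotsc,f_m^{-1}y$. So a shape is described by $d$ partial maps on $[j]$ for some $j\le m$, which gives the bound $K$. To find the shape, compute the leader $(y,i)$ of $x$, the $m$ candidates $f_j^{-1}y$, their leaders, and their outgoing edges. This takes at most $m\ell+m\ell+m^2\ell+dm$ queries.
\end{proof}

The next lemma is the only place where the relations enter.

\begin{lem}[Few edges of a solution are cut]\label{lem:cut}
If $G\in\GSOL_E(n)$ and $\prec$ is uniformly random, then $\EE\cut(G,\prec)\le2\eta$.
\end{lem}

\begin{proof}
Fix $x\in[n]$ and $s\in S$, and let $a_s$ be the number of $j$ for which \eqref{eq:folner} fails. For every other $j$ we have $f_j(sx)=f_{\alpha_s(j)}x$, because $G$ is a solution. So the lists $(f_jx)_j$ and $(f_j(sx))_j$ share at least $m-a_s$ entries, counted with multiplicity. In other words, $|T(x)\cap T(sx)|\ge m-a_s$. The leaders of $x$ and $sx$ agree if the least element of $T(x)\cup T(sx)$ lies in the intersection. Hence they differ with probability at most
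\[
\frac{|T(x)\,\triangle\,T(sx)|}{|T(x)\cup T(sx)|}\le\frac{2a_s}{m}.
\]
Sum over $s$, using $\sum_sa_s\le\eta m$, and average over $x$.
\end{proof}

\begin{lem}[Matching cells]\label{lem:match}
For all $G,H\in\calG_S(n)$ and all orders $\prec,\prec'$, some relabelling $H'$ of $H$ satisfies
\[
\dH(G,H')\le\cut(H,\prec')+d\cdot\dTV(p_{G,\prec},p_{H,\prec'}).
\]
\end{lem}

\begin{proof}
For each shape $\tau$, pair off as many cells of $H$ of that shape as possible with cells of $G$ of that shape. On each side these cells cover $n\min(p_{G,\prec}(\tau),p_{H,\prec'}(\tau))$ vertices. So $n\cdot\dTV(p_{G,\prec},p_{H,\prec'})$ vertices of $H$ lie in unpaired cells. Map each paired cell of $H$ isomorphically to its partner, extend arbitrarily to a permutation of $[n]$, and relabel $H$ accordingly. An edge of $H$ becomes an edge of $G$ unless it joins two different cells or starts in an unpaired cell.
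\end{proof}

\subsection{The tester}
We need the usual estimate for an empirical distribution.

\begin{lem}\label{lem:sample}
Let $p$ be a distribution on at most $K$ points, let $\gamma>0$, and let $\hat p$ be the empirical distribution of $k\ge10^4K/\gamma^2$ independent samples from $p$. Then $\dTV(\hat p,p)<\gamma$ with probability at least $0.995$.
\end{lem}

\begin{proof}
Each $\hat p(\tau)$ has mean $p(\tau)$ and variance at most $p(\tau)/k$. By Cauchy--Schwarz,
\[
\EE\,\dTV(\hat p,p)\le\frac12\sum_\tau\sqrt{p(\tau)/k}\le\frac12\sqrt{K/k}\le\frac{\gamma}{200}.
\]
Now apply Markov's inequality.
\end{proof}

Given $\eps>0$, take $\eta=\eps/1600$, an $\eta$-F\o lner list $\Phi$, and $k=\lceil10^4K(4d/\eps)^2\rceil$.

\begin{algorithm}[H]
\caption{\textsf{Cell Matcher}, on input $n$ and $G\in\calG_S(n)$}\label{alg:cell}
\begin{algorithmic}[1]
\State Choose a uniformly random linear order $\prec$ on $[n]\times[m]$.
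\State Choose $k$ independent uniform vertices, and find the shapes of their cells by querying $G$.
\State Let $\hat p$ be the empirical distribution of these shapes.
\State Accept if and only if there are $H\in\GSOL_E(n)$ and an order $\prec'$ with
\begin{equation}\label{eq:accept}
\cut(H,\prec')+d\cdot\dTV(\hat p,p_{H,\prec'})<\eps/2 .
\end{equation}
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorems \ref{thm:positive} and \ref{thm:group}]
Only the second step makes queries. By Lemma \ref{lem:cells} it makes at most $q=k(d+3)m^2\ell$ of them, and this does not depend on $n$. For every $G$ and every fixed $\prec$, Lemma \ref{lem:sample} shows that with probability at least $0.995$,
\begin{equation}\label{eq:accurate}
d\cdot\dTV(\hat p,p_{G,\prec})<\eps/4 .
\end{equation}

\emph{Completeness.} Let $G$ be a solution. By Lemma \ref{lem:cut} and Markov's inequality, $\cut(G,\prec)<\eps/4$ with probability at least $0.995$. If \eqref{eq:accurate} also holds, then the pair $(G,\prec)$ itself satisfies \eqref{eq:accept}. So $G$ is accepted with probability at least $0.99$.

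\emph{Soundness.} Suppose that \eqref{eq:accurate} holds and that some pair $(H,\prec')$ satisfies \eqref{eq:accept}. By Lemma \ref{lem:match} and the triangle inequality, $G$ is within distance $3\eps/4$ of a relabelling of $H$, which is a solution. So a graph in $\GSOL_E^{\ge\eps}(n)$ is rejected whenever \eqref{eq:accurate} holds. This proves Theorem \ref{thm:positive}.

For Theorem \ref{thm:group}(1), use the list from Lemma \ref{lem:folner}. We may then take $\ell=m$, and so $q=O\bigl(d^3\eps^{-2}(m+1)^{dm+4}\bigr)$.

For Theorem \ref{thm:group}(2), note that the last step of the algorithm is a finite search, so it remains only to compute an $\eta$-F\o lner list from $\eps$. Each instance of \eqref{eq:folner} has a finite certificate, namely an expression of $f_jsf_{\alpha_s(j)}^{-1}$ as a product of conjugates of relators and their inverses. Enumerate all lists together with permutations and certificates, until an $\eta$-F\o lner list is certified. The search ends by Lemma \ref{lem:folner}, and it does not involve $n$ or $G$. (This is the idea behind Cavaleri's computation of Reiter functions \cite{Cavaleri}.)
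\end{proof}

\section{Proof of Theorem \ref{thm:negative}}\label{sec:negative}

We produce a solution and a graph far from all solutions, of the same size, in which nearly all vertices have one and the same neighborhood. The first lemma shows that no tester can tell them apart.

\begin{lem}\label{lem:coupling}
Let $\calM$ be a randomized algorithm that makes at most $q$ queries, and let $a(G)$ be the probability that it accepts a uniformly random relabelling of $G$. Put $B=B_{2q}$. Then for all $G,H\in\calG_S(n)$,
\[
|a(G)-a(H)|\le q\cdot\dTV(N_{G,B},N_{H,B})+\frac{q^2|B|}{n}.
\]
\end{lem}

\begin{proof}
Write $\delta=\dTV(N_{G,B},N_{H,B})$. By pairing off vertices, choose a bijection $\varphi$ from the vertices of $G$ to those of $H$ that preserves $\stab(\cdot)\cap B$ at all but $\delta n$ vertices. Let $x_1,\dotsc,x_q$ be independent uniform vertices of $G$, and let $y_i=\varphi(x_i)$. The $y_i$ are also independent and uniform.

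A random relabelling gives the vertices distinct random names from $[n]$, and we reveal these names only as $\calM$ needs them. Suppose that the $i$-th query mentions a name not yet in use. We give that name to $x_i$, or to a uniformly random nameless vertex if $x_i$ already has a name. Since $x_i$ is independent of the past, the recipient is uniform among the nameless vertices. If the vertex that answers a query is nameless, we give it a uniformly random unused name. This simulation accepts with probability $a(G)$. Run the same simulation on $H$ with the $y_i$, using the same coins for $\calM$ and the same random choices of unused names.

Call the sample \emph{good} if $\stab_G(x_i)\cap B=\stab_H(y_i)\cap B$ for all $i$, and if $x_j\notin Bx_i$ and $y_j\notin By_i$ for all $i<j$. By the union bound, it fails to be good with probability at most $q\delta+q^2|B|/n$. For a good sample and $v,w\in B_q$,
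\[
vx_i=wx_j\iff i=j\text{ and }w^{-1}v\in\stab_G(x_i)\cap B\iff vy_i=wy_j .
\]
So $\psi(wx_i)=wy_i$ defines a bijection from $\bigcup_iB_qx_i$ to $\bigcup_iB_qy_i$.

We claim that, for a good sample, the following holds after $t$ queries. The two runs have received the same answers. Every named vertex of $G$ is $wx_i$ for some $i\le t$ and $|w|\le t$. The named vertices of $H$ are the images of these under $\psi$, with the same names.

Indeed, if this holds for some $t<q$, then $x_{t+1}$ and $y_{t+1}$ are nameless. The next query is the same in both runs, and it refers to vertices $wx_i$ and $wy_i$ with $i\le t+1$ and $|w|\le t$. It is answered by $swx_i$ and $swy_i$ for some $s\in S^\pm$, and these correspond under $\psi$. So they either have the same name already or now receive the same name. This proves the claim by induction, and the two runs give the same output on every good sample.
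\end{proof}

For $G\in\calG_S(n+1)$, let $\hat G\in\calG_S(n)$ be obtained by deleting $n+1$ from the cycle decomposition of each $s_G$. Thus $s_{\hat G}x=s_Gx$ for $x\in[n]$, unless $s_Gx=n+1$. Let $h_0=\inf\{h(G)\mid G\in\FGSOL_E\}$. Under the hypothesis of Theorem \ref{thm:negative}, $0<h_0<\infty$.

\begin{lem}\label{lem:delete}
If $G\in\GSOL_E(n+1)$ is connected, then $\dH(\hat G,H)\ge h_0/2-d/n$ for every $H\in\GSOL_E(n)$.
\end{lem}

\begin{proof}
Consider the solution $H\times G$, in which $s(x,y)=(s_Hx,s_Gy)$, and the set $D=\{(x,x)\mid x\in[n]\}$. Let $C$ be a component of $H\times G$. It projects onto $G$, so $|C|\ge n+1$. It also projects onto a component of $H$, which has at most $n$ vertices. The fibers of this second projection are permuted transitively by $F_S$. They therefore have equal size, which must be at least $2$. Each of them meets $D$ at most once, so $|D\cap C|\le|C|/2$.

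Applying the bound $h(C)\ge h_0$ in every component gives $|\partial D|\ge h_0n$. A permutation moves as many points into $D$ as out of it, so at least $h_0n/2$ edges are directed out of $D$. The $s$-edge starting at $(x,x)$ leaves $D$ exactly when $s_Hx\ne s_Gx$. Finally, $s_Gx\ne s_{\hat G}x$ for at most $d$ pairs $(x,s)\in[n]\times S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
Suppose that $\calM$ is an $(h_0/4,q)$-tester, and put $B=B_{2q}$. The permutations of a finite connected solution generate a finite quotient of $\Gamma$, whose order is at least the number of vertices. So $\Gamma$ has arbitrarily large finite quotients. The Cayley graph of such a quotient is a connected solution in which all vertices have the same stabilizer. Since $B$ is finite, there are a set $A\subset B$ and arbitrarily large such Cayley graphs in which $\stab(x)\cap B=A$ for every $x$.

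Fix one of these graphs, $G_0$, with $n_0$ vertices. Let $G$ be another, with $n+1$ vertices. Let $H\in\GSOL_E(n)$ consist of $\lfloor n/n_0\rfloor$ copies of $G_0$ and fewer than $n_0$ vertices fixed by all of $S$. In $H$, the equality $\stab(x)\cap B=A$ fails at fewer than $n_0$ vertices. In $\hat G$, it can fail only at the at most $|B|$ vertices that are within distance $2q$ of $n+1$ in $G$. By Lemma \ref{lem:coupling},
\[
a(H)-a(\hat G)\le\frac{q(n_0+|B|)+q^2|B|}{n}.
\]
On the other hand, once $n\ge4d/h_0$, Lemma \ref{lem:delete} gives $\hat G\in\GSOL_E^{\ge h_0/4}(n)$, and so $a(H)-a(\hat G)\ge0.98$. For large $n$ this is a contradiction.
\end{proof}

\section{Universality of \textsf{Local Statistics Matcher}}\label{sec:universal}

We use two immediate facts. The distance $\dTV(N_{G,P},N_{H,P})$ does not decrease when $P$ is enlarged, and for $G,H\in\calG_S(n)$ it is an integer multiple of $1/n$.

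\begin{proof}[Proof of Theorem \ref{thm:universal}]
The implication (2)$\Rightarrow$(1) is clear.

For (1)$\Rightarrow$(3), take an $(\eps,q)$-tester with $q\ge1$. Put $n_0=4q^2|B_{2q}|$, $P=B_{2q}\cup R_E$ and $\delta=1/n_0$. Let $G\in\GSOL_E^{\ge\eps}(n)$ and $H\in\GSOL_E(n)$, and suppose that $\dTV(N_{G,P},N_{H,P})<\delta$. If $n\ge n_0$, then Lemma \ref{lem:coupling} gives $0.98\le q\delta+1/4\le1/2$, which is false. If $n<n_0$, then $N_{G,P}=N_{H,P}$. As $R_E\subset P$, this makes $G$ a solution, which is also false.

For (3)$\Rightarrow$(2), run the algorithm with word set $P$, threshold $\delta/2$, and the number of samples given by Lemma \ref{lem:sample} for $K=2^{|P|}$ and $\gamma=\delta/2$. With probability at least $0.995$, the empirical distribution is at distance less than $\delta/2$ from $N_{G,P}$. In that event a solution is accepted, and by the triangle inequality a graph in $\GSOL_E^{\ge\eps}(n)$ is rejected.
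\end{proof}

Finally, our argument also recovers the statement that \cite{BLM} imports from the Ornstein--Weiss and Newman--Sohler theorems.

\begin{cor}
Suppose that $\Gamma$ is amenable. For each $\eps>0$ there are $r$ and $\delta>0$ with the following property. If $H\in\GSOL_E(n)$, $G\in\calG_S(n)$ and $\dTV(N_{G,B_r},N_{H,B_r})<\delta$, then $\dH(G,H')<\eps$ for some relabelling $H'$ of $H$.
\end{cor}

\begin{proof}
Restrict the search in the last step of Algorithm \ref{alg:cell} to relabellings of $H$. By the proof in Section \ref{sec:positive}, the resulting algorithm accepts each relabelling of $H$, and rejects each graph that is $\eps$-far from all of them, with probability at least $0.99$. Its query bound $q$ does not depend on $H$ or $n$. Put $n_0=4q^2|B_{2q}|$, $r=2n_0$ and $\delta=1/n_0$.

If $n\ge n_0$, the conclusion follows from Lemma \ref{lem:coupling} as in the preceding proof. If $n<n_0$, then $N_{G,B_r}=N_{H,B_r}$, and $\stab(x)\cap B_r$ determines the component of $x$ up to isomorphism. So $G$ and $H$ have equally many components of each isomorphism type, and $G$ is itself a relabelling of $H$.
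\end{proof}

\end{document}
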